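# Non-unital gate errors versus asymmetric readout errors in random circuit sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalai, Shoham and Voelkmann [KSV26] found no excess of zeroes due to amplitude damping gate errors in Google's 2019 data. They conjectured that non-unital gate errors act effectively as asymmetric readout errors. We settle this conjecture, read in total variation distance, for circuits of Haar-random two-qubit gates.

Let $\gamma$ be the non-unital part of the noise. For every regularly connected layout of depth $\gg\log^2 n$, the distance from the noisy output to the best-fitting asymmetric readout model is $2\Phi(\gamma\sqrt{\kappa n}/2)-1+o(1)$. Here $\Phi$ is the normal distribution function and $\kappa$ is explicit. For weak noise on a ring with ideal readout, $\kappa=4/9$. Thus the conjecture holds if and only if $\gamma=o(n^{-1/2})$.

We identify the correct model at the threshold. We also show that only the final layer of damping shifts the fraction of zeroes, up to circuit-dependent fluctuations of order $\gamma/\sqrt n$, and we give a statistic that detects the damping inside the circuit.

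## 1 Introduction: Comparing gate errors with readout errors

### 1.1 The readout model and a physical noise model

Let $C$ be a quantum circuit on $n$ qubits, let $\mathcal P_C$ be its ideal output distribution, and put $M=2^n$. The channel $R(q_{1\to0},q_{0\to1})$ flips ones and zeroes independently, with the indicated probabilities. The 3-parameter model of [RSK22, KSV26] is
$$R(q_{1\to0},q_{0\to1})\big(s\mathcal P_C+(1-s)/M\big),\qquad s,q_{1\to0},q_{0\to1}\in[0,1].\tag{1}$$

We describe a readout channel by its *asymmetry* $\beta'=q_{1\to0}-q_{0\to1}$ and its *contrast* $\rho'=1-q_{1\to0}-q_{0\to1}$. Write $\chi_i(x)=(-1)^{x_i}$. If $y$ is the reading of $x$, then
$$\mathbb E[\chi_i(y)\mid x]=\beta'+\rho'\chi_i(x),\qquad |\beta'|+|\rho'|\le1.\tag{2}$$
The channel maps the uniform distribution to the product measure $\mu_{\beta'}$ under which each $\chi_i$ has mean $\beta'$.

We compare (1) with the following physical model. The number $n$ is even, the input is $|0^n\rangle$, and $C$ has $d\ge2$ layers. Each layer consists of independent Haar-random two-qubit gates on a prescribed perfect matching. We number the layers backwards, so $U_d$ acts first and $U_1$ acts last. After each layer, every qubit passes through a channel $\mathcal N$ with
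$$\mathcal N(I)=I+\gamma Z,\qquad \mathcal N(X)=\lambda_1X,\qquad\mathcal N(Y)=\lambda_2Y,\qquad\mathcal N(Z)=\lambda_3Z,$$
where $\gamma,\lambda_j\in[0,1]$. This includes amplitude damping, alone or combined with dephasing and depolarizing noise. Put $f=\frac13\sum\lambda_j$ and $u=\frac13\sum\lambda_j^2$. Positivity of $\mathcal N(|0\rangle\langle0|)$ gives $\gamma\le1-\lambda_3$, so
$$f^2\le u\le f\le1-\gamma/3.\tag{3}$$

The measurement has physical readout errors with asymmetry $\beta_0$ and contrast $\rho_0\ge0$. These merge with the noise after $U_1$ into one readout channel $R_*$, with parameters
$$\beta=\beta_0+\rho_0\gamma,\qquad\rho=\rho_0\lambda_3 .$$
Let $\mathcal Q_C$ be the distribution of the observed bitstring. We denote by $\Delta(C)$ the smallest total variation distance between $\mathcal Q_C$ and a distribution of the form (1). The three parameters may be fitted separately to each circuit.

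### 1.2 Kalai et al.'s conjecture and earlier work

Fefferman, Ghosh, Gullans, Kuroiwa and Sharma [FGG+23] showed that amplitude damping biases the circuit-averaged output toward zeroes. They also showed that, with ideal readout, the mean of the scaled collision probability $M\sum_y\mathcal Q_C(y)^2$ is at least $(1+\gamma^2)^n$.

Kalai, Shoham and Voelkmann [KSV26] looked for this bias in the data of [Aru+19] and found none beyond the reported readout asymmetry. In their Section 1.2 they conjectured that non-unital gate errors are effectively described by (1). They did not specify a metric. We take the conjecture to mean that $\Delta(C)\to0$ in probability.

Dalzell, Hunter-Jones and Brandão [DHB24] proved that *unital* incoherent noise of rate $\ll1/(n\log n)$ gives an output close to $s\mathcal P_C+(1-s)/M$. They noted that mid-circuit non-unital errors would likely complicate their method.

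The closest work on non-unital noise is by Go, Jeong, Oh and Lim [GJOL26]. For $n\gamma^2=O(\log n)$ and several layouts, they obtain classical samplers from second-moment bounds of the form $e^{O(n\gamma^2)}$. They also prove that the mean scaled collision probability before the last damping step is at least $(1+(2\gamma^2+\gamma^4)/5)^{n/2}$.

**Remark:** These results do not decide the conjecture. A biased Hamming weight and a diverging collision probability both occur in the model (1) itself.

### 1.3 Some research problems

1. For which noise rates is (1) correct, and how large is its error otherwise?
2. What should replace (1) when it begins to fail?
3. How large an excess of zeroes should gate errors produce in an individual circuit?
4. Does it help to use individual readout rates for the qubits? (Compare Problem 4 of [KSV26].)

### 1.4 Our findings

The first result needs no assumption on the layout.

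**Theorem 1.1.** *For every layout and every $d\ge2$,*
$$\mathbb E\,\Delta(C)\ge1-8\exp(-n\gamma^2\rho^2/2025).$$
*The same bound holds for $\mathbb E\,d_{TV}(\mathcal Q_C,\mathcal K\mathcal P_C)$, where $\mathcal K$ is any Markov kernel on bitstrings that does not depend on the gates.*

Call a layout *$\ell$-connected* if every $\ell$ consecutive matchings form a connected graph. The brickwork ring has $\ell=2$, and the square torus with four alternating coupler patterns has $\ell=4$. Our other results use the following assumption.

**(A)** *The layout is $\ell$-connected for a fixed $\ell$, the contrast $\rho$ is bounded away from zero, $n\to\infty$, and $d/\log^2n\to\infty$.*

The noise may otherwise depend on $n$ arbitrarily. We write $c$ for positive constants and put $d'=\min(d,n)$.

Let $\mathcal N_0$ be the Pauli channel obtained from $\mathcal N$ by setting $\gamma=0$. For $t<d$, let $\mathcal E_t$ apply $U_t,\dots,U_1$ with $\mathcal N_0^{\otimes n}$ between consecutive layers. Define
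$$g_{t,i}(y)=\mathbb E\big[\langle x|\mathcal E_t(Z_i)|x\rangle\ \big|\ y\big],$$
where $x$ is uniform and $y$ is its reading through $R_*$. This function records the effect on the output of polarizing qubit $i$ just before $U_t$. With norms in $L_2(\mu_\beta)$, put
$$\kappa_t=\frac1n\sum_i\mathbb E\|g_{t,i}\|^2,\qquad\kappa=\sum_{1\le t<d'}\kappa_t,\qquad F=f^{3n(d-1)/4},\qquad r=\frac{\rho^2}{1-\beta^2}\le 1.$$

**Theorem 1.2.** *Assume (A). Then $\kappa$ is bounded above and below by positive constants, and*
$$\Delta(C)-\Big[2\Phi\big(\tfrac12\gamma\sqrt{\kappa n}\big)-1\Big]\longrightarrow0\quad\text{in probability.}$$
*The channel $R_*$ with $s=F$ attains $\Delta(C)$ up to $o(1)$. In particular, the conjecture holds if and only if $\gamma\sqrt n\to0$. For the brickwork ring with $f\to1$,*
$$\kappa=\frac{16\,r(2+r)}{9(3-r)(5+r)}+o(1).\tag{4}$$

For example, amplitude damping of rate $\alpha/\sqrt n$ on the ring, with ideal readout, gives $\Delta(C)\to2\Phi(\alpha/3)-1$.

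At the threshold, the missing ingredient is a weak Gibbs weight determined by the last few layers. For fixed $m$ let
$$G_m=\gamma\sum_{t\le m}\sum_ig_{t,i},\qquad\mathcal G_m(y)\ \propto\ \mu_\beta(y)\,e^{G_m(y)}.$$

**Theorem 1.3.** *Assume (A) and $n\gamma^2=O(1)$. Then*
$$\limsup_{n\to\infty}\ \mathbb E\,d_{TV}\big(\mathcal Q_C,\ F\,R_*\mathcal P_C+(1-F)\,\mathcal G_m\big)=O(e^{-cm}).$$

Section 2 derives these theorems, as well as the asymptotic collision probability at the threshold and the answers to Problems 3 and 4. The second-moment estimates are proved in Appendices A–C, and formula (4) in Appendix D.

## 2 Analyzing the samples of a noisy random circuit

### 2.1 A test based on the last layer

For a Haar-random two-qubit gate $U$, the numbers $\frac14\operatorname{tr}(\tau U\tau'U^\dagger)$, over non-identity Pauli strings $\tau,\tau'$, are uncorrelated, with mean $0$ and variance $1/15$. Averaging over one layer turns any state into $I/M$. Hence, for $t<d$,
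$$\text{the state entering }U_t\text{ has average }\big((I+\gamma Z)/2\big)^{\otimes n}.\tag{5}$$

For a pair $e=\{i,j\}$ of the layer $U_1$, with gate $U_e$, and for $\emptyset\ne S\subseteq e$, put
$$\xi_S=\tfrac14\operatorname{tr}\big[Z_S\,U_e(Z_i+Z_j)U_e^\dagger\big].$$
The trace norm of $Z_i+Z_j$ is $4$, so $|\xi_S|\le1$. Draw $C$ at random and then $y\sim\mathcal Q_C$. By (5), the $n/2$ triples $(U_e,y_i,y_j)$ are independent, and
$$\mathbb E\Big[\xi_S\prod_{k\in S}(\chi_k(y)-\beta)\Big]=\tfrac2{15}\gamma\rho^{|S|}.\tag{6}$$

*Proof of Theorem 1.1.* Let $T(y)=\sum_i\xi_{\{i\}}\chi_i(y)$, and put
$$\delta=2\gamma\rho/45,\qquad\varepsilon=e^{-\delta^2n/4},\qquad A=\{T\ge2\delta n\}.$$
Under the joint law above, $T$ is a sum of $n/2$ independent terms in $[-2,2]$. By (6) its mean is $3\delta n$. Hoeffding's inequality gives $\mathbb E\,\mathcal Q_C(A)\ge1-\varepsilon$.

If a random string $x$ is independent of $U_1$, then given $x$ the terms of $T(x)$ are independent and centered. So $\Pr(|T(x)|\ge\delta n)\le2\varepsilon$. A sample from $\mathcal P_C$ is independent of $U_1$, as we see by averaging over $U_2$. The same is then true for $\mathcal K\mathcal P_C$, which proves the second assertion.

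Now take any distribution (1), and let $x$ be the string before readout. By (2), given $C$ and $x$, the mean of $T(y)$ is $\beta'T(0^n)+\rho'T(x)$. This is at most $\max(|T(0^n)|,|T(x)|)$. Applying Hoeffding's inequality to the readout noise, the probability of $A$ under (1) is at most
$$\mathbf 1\{|T(0^n)|\ge\delta n\}+\mathcal P_C(|T|\ge\delta n)+\mu_0(|T|\ge\delta n)+\varepsilon.$$
This bound does not depend on the three parameters, and its expectation is at most $7\varepsilon$. ∎

**Remark:** For $\rho>0$, the statistic $15T/(2\rho n)$ is an unbiased estimator of $\gamma$, whatever the readout asymmetry. Each pair contributes at most $8/15$ to $\operatorname{Var}T$, so one sample from one random circuit gives variance at most $15/(\rho^2n)$. No ideal amplitudes are needed. The estimator uses the last layer as a classical shadow in the sense of [HKP20].

### 2.2 Fourier–Walsh coefficients

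Let $P=M\mathcal P_C$. Let $p$ be $M$ times the distribution of a perfect measurement made immediately after $U_1$ in the noisy circuit. Write $\widehat P(S)$ and $\widehat p(S)$ for their Fourier–Walsh coefficients. The law of $U_1$ is invariant under flips of output bits, so distinct coefficients $\widehat p(S)$ are orthogonal as random variables. Also $\mathbb E\,\mathcal Q_C=\mu_\beta$.

Let $Q=\mathcal Q_C/\mu_\beta$. For uniform $x$ with reading $y$ we have $Q(y)=\mathbb E[p(x)\mid y]$ and
$$\mathbb E\Big[\prod_{i\in S}\chi_i(x)\,\Big|\,y\Big]=r^{|S|/2}\prod_{i\in S}\frac{\chi_i(y)-\beta}{\sqrt{1-\beta^2}}.\tag{7}$$
The products on the right form the biased orthonormal basis used in [KSV26, Appendix C]. Therefore $\mathbb E\|Q\|^2=\mathcal Z(r)$, where
$$\mathcal Z(r)=\mathbb E\sum_Sr^{|S|}\,\widehat p(S)^2 .$$
Inner products of $p$ and $P$ refer to the uniform measure, and those of $Q$ and $g_{t,i}$ to $\mu_\beta$.

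**Lemma 2.1.** *Assume (A).*

*(a) We have $\kappa_1\ge2\rho^2/15$, and $\kappa_t=O(e^{-ct})$ for $t<d'$. Moreover $\mathbb E\langle g_{t,i},g_{t',i'}\rangle=0$ for $(t,i)\neq(t',i')$, and $\mathbb E\langle Q,g_{t,i}\rangle=\gamma\,\mathbb E\|g_{t,i}\|^2$.*

*(b) Uniformly in $S\ne\emptyset$, $\ \mathbb E\,\widehat P(S)^2\le n^{-\omega(1)}$.*

*(c) If $n\gamma^2\to0$, then $\mathbb E\|p-FP-(1-F)\|^2\to0$.*

*(d) If $n\gamma^2=\Theta(1)$ and $r-o(1)\le r'\le r$, then $\mathcal Z(r')=e^{\kappa n\gamma^2}+o(1)$.*

*(e) If $\gamma\le1/12$, then $\mathbb E\,\widehat p(\{i\})^2\le O(\gamma^2)+n^{-\omega(1)}$. If $\gamma\to0$ and $n\gamma^2\to\infty$, then $\sum_{i\ne j}\mathbb E\,\widehat p(\{i,j\})^2=o(n^2\gamma^2)$.*

Part (b) says that the ideal signal is invisible at low degrees. Let $\varphi$ be a polynomial of bounded degree in the bits, and let $R$ be a readout channel whose rates may vary between qubits. The function $x\mapsto\mathbb E[\varphi(y)\mid x]$ has no larger degree or supremum norm than $\varphi$. By (b), Markov's inequality and Cauchy–Schwarz, with probability $1-o(1)$ over $C$,
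$$\big|\mathbb E_{R(s\mathcal P_C+(1-s)/M)}\,\varphi-\mathbb E_{R\mu_0}\,\varphi\big|\le n^{-\omega(1)}\|\varphi\|_\infty\tag{8}$$
simultaneously for all such $\varphi$, $R$ and $s$.

### 2.3 When is the 3-parameter model correct?

*Proof of Theorems 1.2 and 1.3.* Lemma 2.1(a) gives $\kappa=\Theta(1)$. It suffices to argue along subsequences, so assume that $\kappa n\gamma^2\to\sigma^2\in[0,\infty]$. The case $\sigma=\infty$ follows from Theorem 1.1.

Suppose $\sigma<\infty$. We may also assume that $n\gamma^2\sum_{t\le m}\kappa_t\to\sigma_m^2$ for every $m$. Then $0\le\sigma^2-\sigma_m^2=O(e^{-cm})$. Fix $m$ and write $G=G_m$. Implied constants in the local estimates below may depend on $m$.

We use the cumulant bound of [FMN16, Chapter 9]. If $N$ variables bounded by $1$ have a dependency graph of maximal degree $D$, then the $k$-th cumulant of their sum is at most $2^{k-1}k^{k-2}N(D+1)^{k-1}$ in absolute value. We have $|g_{t,i}|\le1$, since $\mathcal E_t$ is a unital channel. So, under any law for which the summands of $G$ have a dependency graph of bounded degree,
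$$\mathbb E\,e^{zG}=\exp\big(z\,\mathbb EG+\tfrac12z^2\operatorname{Var}G+O(n\gamma^3)\big)\tag{9}$$
uniformly for bounded complex $z$. Each $g_{t,i}$ with $t\le m$ depends only on the gates and output bits in its forward light cone. Hence (9) applies to a fixed circuit and any product measure on the bits.

**The case $\sigma=0$.** By Lemma 2.1(c), and since $R_*$ contracts total variation,
$$\mathbb E\,d_{TV}\big(\mathcal Q_C,\ F R_*\mathcal P_C+(1-F)\mu_\beta\big)\to0.$$
Under $\mu_\beta$ the function $G$ has mean $0$ and variance $O(n\gamma^2)$. By (9), $e^G\to1$ in $L_2(\mu_\beta)$, so $d_{TV}(\mathcal G_m,\mu_\beta)\to0$. Both theorems follow.

**The case $0<\sigma<\infty$.** Here $\sigma_m>0$, and $F\to0$ by (3).

*Step 1: the likelihood ratio.* We identify $Q$ by showing that $G$ accounts for almost all of its second moment. This is the idea behind small subgraph conditioning (see [Jan95]).

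Consider two joint laws of $(C,y)$. In the first, $y\sim\mu_\beta$ independently of $C$. In the second, $y\sim\mathcal Q_C$. By Lemma 2.1(a), under the first law $G$ has mean $0$ and variance $\sigma_m^2+o(1)$. Under the second it has mean $\sigma_m^2+o(1)$.

By (5), the second law of $(U_1,\dots,U_m,y)$ comes from a depth-$m$ circuit with independent gates and a product input. Families of summands whose output bits have disjoint backward light cones are therefore independent. So (9) applies under both laws.

Replacing $\mathcal N$ by $\mathcal N_0$ everywhere before $U_1$ turns the second law into the first. This changes the joint law of any two summands by $O(\gamma)$, because their light cones contain boundedly many noise locations. Only $O(n)$ pairs of summands are dependent, so the two variances differ by $O(n\gamma^3)$.

Thus (9) gives $\mathbb E\|e^G\|^2\to e^{2\sigma_m^2}$ and $\mathbb E\langle Q,e^G\rangle\to e^{3\sigma_m^2/2}$. With Lemma 2.1(d),
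$$\mathbb E\big\|Q-e^{G-\sigma_m^2/2}\big\|^2\longrightarrow e^{\sigma^2}-e^{\sigma_m^2}.\tag{10}$$

*Step 2: a typical fixed circuit.* Let $|\beta'-\beta|\le n^{-1/3}$. By (7), $\mathbb E_{\mu_{\beta'}}G$ is a polynomial in $\beta'-\beta$ of degree at most $2^m$ with no constant term. Each coefficient is $\gamma$ times a sum of $O(n)$ bounded, centered, locally dependent functions of the gates, so it is bounded in probability. Hence $\mathbb E_{\mu_{\beta'}}G\to0$ in probability, uniformly in $\beta'$.

Next, $\operatorname{Var}_{\mu_\beta}G$ is $\gamma^2$ times a sum of $O(n)$ bounded, locally dependent functions of the gates. By Chebyshev's inequality it tends to $\sigma_m^2$ in probability. It differs from $\operatorname{Var}_{\mu_{\beta'}}G$ by $O(|\beta'-\beta|)$. So, outside a set of circuits of probability $o(1)$, (9) gives
$$\mathbb E_{\mu_{\beta'}}e^{zG}=e^{z^2\sigma_m^2/2}+o(1),\tag{11}$$
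uniformly in $\beta'$ and in bounded $z$.

In particular, the normalizing constant of $\mathcal G_m$ tends to $e^{\sigma_m^2/2}$. By (10),
$$\limsup\ \mathbb E\,d_{TV}(\mathcal Q_C,\mathcal G_m)\le\tfrac12\big(e^{\sigma^2}-e^{\sigma_m^2}\big)^{1/2},\tag{12}$$
which proves Theorem 1.3.

By (11), $G$ is asymptotically $N(0,\sigma_m^2)$ under $\mu_\beta$ and $N(\sigma_m^2,\sigma_m^2)$ under $\mathcal G_m$. So for $A=\{G>\sigma_m^2/2\}$,
$$\mathcal G_m(A)\to\Phi(\sigma_m/2),\qquad d_{TV}(\mathcal G_m,\mu_\beta)\to2\Phi(\sigma_m/2)-1.\tag{13}$$
Let $m\to\infty$ in (12) and (13). Since $F\to0$, the model with $R_*$ and $s=F$ is at distance $2\Phi(\sigma/2)-1+o(1)$ from $\mathcal Q_C$.

*Step 3: no other parameters do better.* Take any distribution (1), with asymmetry $\beta'$.

Suppose $|\beta'-\beta|\le n^{-1/3}$. Apply (8) to the powers of $G$ and use (11). Every moment of $G$ under (1) converges to that of $N(0,\sigma_m^2)$, uniformly in the parameters. So (1) gives $A$ probability $1-\Phi(\sigma_m/2)+o(1)$. By (13), its distance from $\mathcal Q_C$ is at least
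$$2\Phi(\sigma_m/2)-1-d_{TV}(\mathcal Q_C,\mathcal G_m)-o(1).$$

Suppose $|\beta'-\beta|>n^{-1/3}$. By (8) and Chebyshev's inequality, $\frac1n\sum\chi_i$ is within $n^{-2/5}$ of $\beta'$ with probability $1-o(1)$ under (1). Since $\mathbb E\,\mathcal Q_C=\mu_\beta$, for typical $C$ it is within $n^{-2/5}$ of $\beta$ with probability $1-o(1)$ under $\mathcal Q_C$. The distance is then $1-o(1)$.

Letting $m\to\infty$ completes the proof, apart from (4). ∎

**Corollary 2.2.** *Assume (A), $n\gamma^2=\Theta(1)$ and $n\beta^2=O(1)$. Then*
$$\mathbb E\Big[M\sum_y\mathcal Q_C(y)^2\Big]=\exp(n\beta^2+\kappa n\gamma^2)+o(1).$$

*Proof.* By (2), the mean of $\prod_{i\in S}\chi_i$ under $\mathcal Q_C$ is $\sum_{S'\subseteq S}\beta^{|S\setminus S'|}\rho^{|S'|}\widehat p(S')$. By Parseval's identity and orthogonality, the left side equals $(1+\beta^2)^n\mathcal Z\big(\rho^2/(1+\beta^2)\big)$. Apply Lemma 2.1(d). ∎

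**Remarks:**

1. For amplitude damping on the ring with ideal readout, the exponent is $\frac{13}9n\gamma^2$. The bound of [FGG+23] corresponds to the term $n\beta^2$, and that of [GJOL26] to the first summand $\kappa_1=1/5$ of $\kappa=4/9$.
2. Lemma 2.1(c) extends the white-noise approximation to non-unital noise, and Theorem 1.2 shows that its range of $\gamma$ is optimal. Its error is additive. In the narrower unital regime of [DHB24], that paper also bounds the error relative to $F$.

### 2.4 Can gate errors be seen in the fraction of zeroes?

Let $\mathrm{Diff}(C)$ be the expected fraction of zeroes minus that of ones under $\mathcal Q_C$. Its circuit average was essentially computed in [FGG+23]. The following bound applies to individual circuits.

**Proposition 2.3.** *Assume (A) and $\gamma\le1/12$. Then*
$$\mathbb E\big(\mathrm{Diff}(C)-\beta_0-\rho_0\gamma\big)^2\le O(\gamma^2/n)+n^{-\omega(1)}.$$

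*Proof.* By (2), $\mathrm{Diff}(C)=\beta+\frac\rho n\sum_i\widehat p(\{i\})$. Use orthogonality and Lemma 2.1(e). ∎

**Remark:** The bias therefore does not accumulate with depth. As an illustration, a relaxation time of about $16\,\mu$s and a cycle of about $37$ ns [Aru+19] correspond to $\gamma\approx0.002$. The two calibrations of the readout asymmetry in [KSV26, Table 2] differ by up to about $0.01$. A null result is what our model suggests at this precision. This is not a theorem about Sycamore, whose gates are not Haar-random, and it does not explain why the measured asymmetry is somewhat below the calibrated one.

### 2.5 Do individual readout rates help?

**Proposition 2.4.** *Assume (A), $\gamma\to0$ and $n\gamma^2\to\infty$. Allow every qubit its own two readout rates in (1), and fit all $2n+1$ parameters to the circuit. The distance from $\mathcal Q_C$ still tends to $1$ in probability.*

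*Proof.* Put $z_i=\chi_i-\beta$ and $a=\rho^2\gamma n/30$, so that $a\gg\sqrt n$. Let $T_2=\sum_{e=\{i,j\}}\xi_ez_iz_j$, summed over the pairs of $U_1$. By (6) and independence, $\mathbb E\,\mathcal Q_C(T_2\ge a)\to1$.

Suppose the fitted asymmetries are $\beta+\alpha_i$, and consider the event
$$A=\Big\{T_2-\sum_i\alpha_iz_i\le a/4-\|\alpha\|^2/2\Big\}.$$
Under the product measure with these asymmetries, the left side has mean at most $-\|\alpha\|^2/2$ and variance $O(n)$. By (8) and Chebyshev's inequality, the fitted model gives $A$ probability $1-o(1)$, uniformly in the parameters.

Under $\mathcal Q_C$, the mean of $z_iz_j$ is $\rho^2\widehat p(\{i,j\})$ for $i\ne j$. Hence the second moment of $\sum\alpha_iz_i$ is at most $\Lambda\|\alpha\|^2$, where
$$\Lambda=4+\Big(\sum_{i\ne j}\widehat p(\{i,j\})^2\Big)^{1/2}.$$
By Lemma 2.1(e), $\Lambda/a\to0$ in probability. On $A\cap\{T_2\ge a\}$ we have $\sum\alpha_iz_i\ge3a/4+\|\alpha\|^2/2>\sqrt a\,\|\alpha\|$. So $\mathcal Q_C(A)\le\mathcal Q_C(T_2<a)+\Lambda/a$ for every $\alpha$. ∎

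## 3 Conclusion

The final layer of non-unital noise is exactly an asymmetric readout error, and it is the only layer that shifts the mean fraction of zeroes. The preceding layers leave a signal of the same order, with signs that depend on the gates. The model (1) cannot reproduce this signal, so it is correct precisely when $\gamma\ll n^{-1/2}$.

Our results concern Haar-random gates with the same noise on all qubits, and we report no experiments or simulations. It would be useful to adapt the statistic of Section 2.1 to experimental gate sets and apply it to existing samples.

## Appendix A. A Markov chain for second moments

We use a form of the identity–swap chain of [DHB22, DHB24], run from the measurement toward the input. It has parameters $r,v\in[0,1]$, and its state is a set of qubits.

- The set $B_0$ contains each qubit independently with probability $r/3$.
- In step $t$, each gate of $U_t$ replaces the two membership indicators of its qubits by their maximum with probability $1/5$, and by their minimum otherwise. The result is $B_t$. A gate is *active* if the two indicators differed.
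- Between consecutive gate steps, each element is kept independently with probability $v$.

Write $\mathbb E_v$ for expectation and put $V_t=|B_1|+\dots+|B_{t-1}|$. The chain is monotone in $B_0$, $r$ and $v$. Let
$$v_*=u/(1+\gamma^2),\qquad h_*=\log(1+\gamma^2).$$

**Lemma A.1.** *For every $r\in[0,1]$, we have $\mathcal Z(r)=\mathbb E_{v_*}[2^{|B_d|}e^{h_*V_d}]$. With $r=1$,*
$$\mathbb E\langle p,P\rangle=\mathbb E_f2^{|B_d|},\qquad\mathbb E\|P\|^2=\mathbb E_12^{|B_d|}.$$
*With $r=\rho^2/(1-\beta^2)$,*
$$\mathbb E\langle g_{t,i},g_{t',i'}\rangle=\mathbf 1_{(t,i)=(t',i')}\Pr\nolimits_u(i\in B_t),\qquad\mathbb E\langle Q,g_{t,i}\rangle=\gamma\Pr\nolimits_u(i\in B_t).$$

*Proof.* By (7), each quantity is the mean of the observable $(I+rZ\otimes Z)^{\otimes n}$ on two copies of the circuit with the same gates. The function $g_{t,i}$ corresponds to feeding $Z_i/M$ into $\mathcal E_t$. We move the observable backwards and average as we go.

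On the two copies of a qubit let $J=I+X\otimes X+Y\otimes Y+Z\otimes Z$, which is twice the swap. Then
$$J_B:=\prod_{i\in B}J_i=\sum_{\operatorname{supp}\tau\subseteq B}\tau\otimes\tau.$$
By invariance we may insert Haar-random one-qubit gates after every layer. Averaging over such a gate sends $\tau\otimes\tau$ to $(J-I)/3$ for $\tau\ne I$, and sends $\tau\otimes\tau'$ to $0$ for $\tau\ne\tau'$. So the observable becomes $\mathbb E J_{B_0}$.

Averaging over a gate on $\{i,j\}$ fixes $I$ and $J_iJ_j$. It sends $J_i$ and $J_j$ to $\frac45I+\frac15J_iJ_j$. A noise location fixes $I$, and after averaging it acts on $J$ as follows.

| Noise in the two copies | Image of $J$ |
|---|---|
| $\mathcal N$ and $\mathcal N$ | $uJ+(1+\gamma^2-u)I=e^{h_*}\big(v_*J+(1-v_*)I\big)$ |
| $\mathcal N$ and none | $fJ+(1-f)I$ |
| $\mathcal N$ or $\mathcal N_0$, and $\mathcal N_0$ | $uJ+(1-u)I$ |

These are the transitions of the chain. The mean of $J_B$ on two copies of $|0^n\rangle$ is $2^{|B|}$, which gives the first three formulas.

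For the last two, assume $t'\ge t$, stop after layer $t$, and use
$$\operatorname{tr}[J_B(O\otimes Z_i/M)]=\mathbf 1_{i\in B}\operatorname{tr}(Z_iO).$$
Here $O$ is the average operator entering $U_t$ in the other copy. For $Q$ it is given by (5). For $g_{t',i'}$ it is $Z_{i'}/M$ if $t'=t$, and $0$ if $t'>t$. ∎

We record three more facts about the chain.

**Supermartingales.** An active gate multiplies $\theta^{|B|}$ on average by $(\theta+4/\theta)/5$. Thinning replaces $\theta$ by $1+v(\theta-1)$. So $\theta^{|B_t|}$ is a supermartingale for $1\le\theta\le4$, and
$$2^{|B_t|}e^{hV_t}\text{ is a supermartingale whenever }e^h(1+v)\le2.\tag{14}$$
When $v=1$, the sets $\emptyset$ and $[n]$ are absorbing, and both $4^{|B_t|}$ and $2^{|B_t|}(5/4)^{N_t}$ are martingales. Here $N_t$ counts the active gates so far. Also $v_*\le1-\gamma/3$ by (3), so
$$e^{2h}(1+v_*)\le2\quad\text{for }0\le h\le\gamma/12.\tag{15}$$
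This range contains $h_*$ when $\gamma\le1/12$.

**Duality.** The average over a layer is a self-adjoint map, and $M^{-2}\operatorname{tr}(J_AJ_B)=4^{|A\cap B|}$. Let $A$ be the result of running the chain with $v=1$ from $\{i\}$ through $U_t,\dots,U_1$. Then
$$1+3\Pr\nolimits_1(i\in B_t)=\mathbb E\,4^{|A\cap B_0|}=\mathbb E(1+r)^{|A|}.\tag{16}$$

**Ideal states.** The one-qubit average of $|0\rangle\langle0|^{\otimes2}$ is $\frac14(\frac23I+\frac13J)$. Let $\psi$ be the ideal state after some initial layers. Let $A$ be the result of running the chain with $r=v=1$ through these layers in their physical order. Then $\mathbb E\,|\psi\rangle\langle\psi|^{\otimes2}=M^{-2}\,\mathbb EJ_A$, so for every Pauli string $\tau$,
$$\mathbb E\langle\psi|\tau|\psi\rangle^2=\Pr(\operatorname{supp}\tau\subseteq A).\tag{17}$$

## Appendix B. Estimates for the chain

The layout is $\ell$-connected throughout. We call a set *proper* if it is neither $\emptyset$ nor $[n]$.

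**Lemma B.1.** *Let $t\le d'$. From a deterministic start with $|B_0|\le2$, we have $\mathbb E_v(2^{|B_t|}-1)=O(e^{-ct})$. From the random start, $\Pr_v(i\in B_t)=O(e^{-ct})$.*

*Proof.* By monotonicity take $v=1$. If $B_t$ is proper, connectivity forces an active gate in every $\ell$ consecutive steps. The two martingales give
$$\mathbb E[2^{|B_t|};B_t\text{ proper}]\le4(4/5)^{\lfloor t/\ell\rfloor},\qquad\Pr(B_t=[n])\le16\cdot4^{-n}.$$
This proves the first assertion. The second follows by (16). ∎

The next lemma says that the ideal circuit anticoncentrates. Logarithmic depth is known to suffice for the ring [DHB22] and the square grid [Two26]. We include a short proof of a cruder bound that covers the layouts considered here.

**Lemma B.2.** *Let $r=v=1$ and $\epsilon_t=\mathbb E[2^{|B_t|};B_t\text{ proper}]$. There is $L_0=\Theta(\log^2n)$ such that $\epsilon_t\le e^{-ct}$ for $t\ge L_0$. Moreover,*
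$$\mathbb E\,2^{|B_t|}\le2+\epsilon_t,\qquad1-\epsilon_t-2^{-n}\le2^n\Pr(B_t=[n])\le1.$$

*Proof.* The displayed inequalities follow from $\mathbb E\,4^{|B_t|}=2^n$.

At any time $t$, put $a(B)=2^{|B|}\Pr(B_t=B)$. The operator $\mathbb EJ_{B_t}$ is an average of conjugates of $(I+Z\otimes Z)^{\otimes n}$, so it is positive semidefinite. Its eigenvalues are the numbers $\sum_Ba(B)(-1)^{|B\cap S|}$, for $S\subseteq[n]$. Fourier inversion gives
$$a(B)\le a(\emptyset)\le1.\tag{18}$$

Divide the first $t$ steps into $k=\lfloor t/\ell\rfloor$ blocks of length $\ell$, ignoring any remainder. Let $B^{(j)}$ be the set at the start of block $j$. Let $b_j$ count the gates of that block with exactly one endpoint in $B^{(j)}$. Each such gate is active, or has an endpoint changed by an earlier active gate of the block. An active gate changes one qubit, and a qubit lies in $\ell$ gates of the block. So the block has at least $b_j/(\ell+1)$ active gates.

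Define $K=\Theta(\log n)$ by $(4/5)^{K/(2\ell+2)}=1/(4\ell n)$, and put $\Sigma_j=b_j+\dots+b_k$. Suppose $B_t$ is proper, so that all $b_j\ge1$. We claim that $\Sigma_j\ge Kb_j$ for some $j\le k/2$. Otherwise $\Sigma_{j+1}<(1-1/K)\Sigma_j$ for all these $j$, and $\Sigma_1<K\ell n$. Then $1\le K\ell n\,e^{-\lfloor k/2\rfloor/K}$, which is false for $t\ge L_0$ and a suitable $L_0$.

For this $j$ we also have $\Sigma_j\ge k/2$. So at least $(Kb_j/2+k/4)/(\ell+1)$ gates are active from block $j$ onward. Sum over $j$ and over the value of $B^{(j)}$, using (18) and the martingale $2^{|B_t|}(5/4)^{N_t}$. In a connected graph a cut determines its sides, so at most $2(\ell n)^b$ sets have $b_j=b$. We obtain
$$\epsilon_t\le k\,(4/5)^{k/(4\ell+4)}\sum_{b\ge1}2(\ell n)^b(4\ell n)^{-b}\le e^{-ct}.\qquad∎$$

The following estimate is the main one. It controls the weight $e^{hV_d}$ at all depths allowed by (A), with the sharp constant in the exponent.

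**Lemma B.3.** *Assume (A). Let $0\le h=O(1/n)$ and $e^{2h}(1+v)\le2$. Then $\mathbb E_v[2^{|B_d|}e^{hV_d}]=O(1)$. If also $n(1-v)\to\infty$, then*
$$\mathbb E_v\big[2^{|B_d|}e^{hV_d}\big]\le\exp(h\,\mathbb E_vV_{d'})+o(1).$$

*Proof.* Let $L=\min(d,\lceil\log^3n\rceil)$, so that $L/L_0\to\infty$. By (14) it suffices to bound
$$\mathbb E\,e^{hV_L}+\mathbb E\big[(2^{|B_L|}-1)e^{hV_L}\big].$$

*The first term.* Put $z=hL$. Hölder's inequality gives $\mathbb E\,e^{hV_L}\le\prod_{1\le t<L}(\mathbb E\,e^{z|B_t|})^{1/L}$.

Finner's inequality [Fin92] states that $\mathbb E\prod Y_i\le\prod(\mathbb EY_i^D)^{1/D}$ if the $Y_i\ge0$ are functions of independent variables, each of which enters at most $D$ of them. Let $m=\lfloor\frac12\log_2n\rfloor$ and $D=2^m$. For $t\le m$, each random choice of the chain affects at most $D$ of the indicators $\mathbf 1_{i\in B_t}$. Since $Dz\to0$,
$$\log\mathbb E\,e^{z|B_t|}\le\frac{e^{Dz}-1}{D}\,\mathbb E|B_t|=(1+o(1))\,z\,\mathbb E|B_t|.$$
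For $t>m$ the supermartingale property gives $\mathbb E\,e^{z|B_t|}\le\mathbb E\,e^{z|B_m|}$. By Lemma B.1, $L\,\mathbb E|B_m|=o(n)$ and $\mathbb EV_{d'}=O(n)$. Hence
$$\mathbb E\,e^{hV_L}\le\exp(h\,\mathbb EV_{d'}+o(1))=O(1).$$

*The second term.* By Cauchy–Schwarz, its square is at most
$$\mathbb E\big[2^{|B_L|}-1\big]\cdot\mathbb E\big[2^{|B_L|}e^{2hV_L}\big].$$
By (14), the second factor is at most its value at time $L_0$. By monotonicity and Lemma B.2, this is at most $3e^{2hnL_0}$.

For the first factor let $k=\lfloor L/2\rfloor$. Then $\mathbb E[2^{|B_L|}\mid B_k]\le(1+v^{L/2})^{|B_k|}$. Couple $B_k$ inside the chain with $r=v=1$, and distinguish whether the larger set is empty, proper or full. This gives
$$\mathbb E\big[2^{|B_L|}-1\big]\le\epsilon_k+\Big(\frac{1+v^{L/2}}2\Big)^n\le e^{-cL}+e^{-cn\min\{1,(1-v)L\}}.$$

The hypothesis implies $2h\le1-v$. So $2hnL_0$ is $o(1)$ times each of $L$, $n$ and $n(1-v)L$. The product of the two factors is therefore bounded, and it tends to $0$ if $n(1-v)\to\infty$. ∎

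## Appendix C. Proof of Lemma 2.1

**(a)** By Lemma A.1, $\kappa_t=\frac1n\mathbb E_u|B_t|$. In particular $\kappa_1=(2r+r^2)/15\ge2\rho^2/15$. The remaining claims are in Lemmas A.1 and B.1.

**(b)** Apply Lemma B.2 to the reversed layout. By (17), $\mathbb E\,\widehat P(S)^2\le e^{-cd}+2^{-n}$.

**(c)** Take $r=1$, and put $\Psi(v)=\mathbb E_v2^{|B_d|}$ and $\overline W=3n(d-1)/4$. We first show that
$$\Psi(v)=1+v^{\overline W}+o(1)\quad\text{uniformly in }v\in[0,1].\tag{19}$$

Expand in the operators $\tau\otimes\tau$, as in the Pauli path method [AGLLV22]. Thinning multiplies $\tau\otimes\tau$ by $v^{|\tau|}$, where $|\tau|$ is the size of the support. A layer fixes the identity and maps any other $\tau\otimes\tau$ to a convex combination of non-identity ones. Hence
$$\Psi(v)=1+\int v^W\,d\nu,\qquad W=\sum_{t=1}^{d-1}|\tau_t|.$$
Here $\nu$ is a positive measure, independent of $v$, on sequences of non-identity Pauli strings. By Lemma B.2 its mass $\Psi(1)-1$ is at most $1+o(1)$.

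Let $\psi$ be the ideal state entering $U_t$. For $\tau\ne I$,
$$\nu(\tau_t=\tau)=\Pr\nolimits_1(\operatorname{supp}\tau\subseteq B_t)\cdot\mathbb E\langle\psi|\tau|\psi\rangle^2.$$
If $L_0\le t\le d-L_0$, both factors are at least $(1-o(1))2^{-n}$, by (17) and Lemma B.2. Comparing with the total mass, this marginal is within $o(1)$ in $\ell_1$ of the uniform distribution on Pauli strings. So $\int\big||\tau_t|-3n/4\big|\,d\nu=o(n)$, uniformly in these $t$.

The other $O(L_0)=o(d)$ layers contribute $O(n)$ each. Thus $\int|W/\overline W-1|\,d\nu\to0$. Finally, $|v^W-v^{\overline W}|\le2|W/\overline W-1|$. This is trivial for $W<\overline W/2$, and otherwise follows from the mean value theorem. This proves (19).

Next we remove the weight $e^{h_*V_d}$, which equals $1$ if $\gamma=0$. For $\gamma>0$ let $h=\min(1/n,\gamma/12)$. Then $h_*/h=O(n\gamma^2+\gamma)\to0$, and convexity gives $e^{h_*V_d}-1\le(h_*/h)e^{hV_d}$. By (15) and Lemma B.3, $\mathcal Z(1)=\Psi(v_*)+o(1)$. Now Lemma A.1 and (19) give
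$$\begin{aligned}\mathbb E\|(p-1)-F(P-1)\|^2&=\mathcal Z(1)-1-2F(\Psi(f)-1)+F^2(\Psi(1)-1)\\&=v_*^{\overline W}-f^{2\overline W}+o(1).\end{aligned}$$
With $\eta=1-f$ we have $v_*\le u\le1-\eta$ and $0\le u-f^2\le3\eta^2$. So
$$v_*^{\overline W}-f^{2\overline W}\le3\overline W\eta^2e^{-\eta(\overline W-1)}=O(1/\overline W).$$

**(d)** Here $n(1-v_*)\ge n\gamma/3\to\infty$. Also $h_*\le\gamma^2$ and $\mathbb E_{v_*}V_{d'}\le\mathbb E_uV_{d'}=\kappa n$. By (15) and Lemma B.3,
$$\mathcal Z(r')\le\mathcal Z(r)\le e^{\kappa n\gamma^2}+o(1).$$
For the lower bound fix $m$. Jensen's inequality gives $\mathcal Z(r')\ge\exp(h_*\mathbb E_{v_*}V_{m+1})$, for the chain with parameter $r'$. For $t\le m$ the event $i\in B_t$ depends on boundedly many random choices. So passing from $(r',v_*)$ to $(r,u)$ changes its probability by $o(1)$. The exponent is therefore $n\gamma^2\sum_{t\le m}\kappa_t+o(1)$. Let $m\to\infty$.

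**(e)** This part is a weak-noise form of the effective shallowness of local observables [MAG+24]. For a deterministic $B_0$ with $|B_0|\le2$, apply the proof of Lemma A.1 to the observable $J_{B_0}$. It gives
$$w(B_0):=\sum_{S\subseteq B_0}3^{|S|}\,\mathbb E\,\widehat p(S)^2=\mathbb E_{v_*}\big[2^{|B_d|}e^{h_*V_d}\big].$$
Put $\Gamma_t=\mathbb E_{v_*}[(2^{|B_t|}-1)e^{h_*V_t}]$. By Cauchy–Schwarz, (14), (15) and Lemma B.1, $\Gamma_t=O(e^{-ct})$ for $t\le d'$.

Convexity in $\gamma^2$ gives $e^{h_*|B|}-1\le\gamma^2(2^{|B|}-1)$. So $\mathbb E\,e^{h_*V_{t+1}}-\mathbb E\,e^{h_*V_t}\le\gamma^2\Gamma_t$. Use (14) to replace $d$ by $d'$ in the upper bound. For $1\le m\le d'$ we get
$$0\le w(B_0)-\mathbb E\,e^{h_*V_m}\le\gamma^2\sum_{m\le t<d'}\Gamma_t+\Gamma_{d'}\le O(\gamma^2e^{-cm})+n^{-\omega(1)}.$$
Taking $m=1$ gives $w(B_0)-1\le O(\gamma^2)+n^{-\omega(1)}$. This proves the first claim, and the same bound for every pair.

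For fixed $m$, all but $O_m(n)$ pairs $\{i,j\}$ have disjoint backward light cones of depth $m$. For these pairs $\mathbb E\,e^{h_*V_m}$ factorizes over the two starting points. Therefore
$$9\,\mathbb E\,\widehat p(\{i,j\})^2=w(\{i,j\})-w(\{i\})-w(\{j\})+1\le O(\gamma^4+\gamma^2e^{-cm})+n^{-\omega(1)}.$$
Sum over the pairs, let $n\to\infty$, and then let $m\to\infty$. ∎

## Appendix D. The constant for the ring

Since $f\to1$, we have $u\to1$. By the exponential decay of $\kappa_t$, we may compute $\kappa$ up to $o(1)$ with $v=1$ on the infinite line.

After $t\ge1$ layers, the set $A$ in (16) is an interval consisting of $k_t$ pairs. We have $k_1=1$ with probability $1/5$, and $k_1=0$ otherwise. The state $0$ is absorbing. From $k\ge1$ the next layer has exactly two active gates, so the next state is $k'=k-1+\mathrm{Bin}(2,1/5)$.

Put $z=(1+r)^2\in(1,4]$. Then $3\kappa_t=\mathbb E(z^{k_t}-1)$, and for $k\ge1$,
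$$\mathbb E\,k'=k-\frac35,\qquad\mathbb E\,z^{k'}=z^k\Big(1-\frac{(z-1)(16-z)}{25z}\Big).$$
Consequently the function
$$H(k)=\frac{25z\,(z^k-1)}{(z-1)(16-z)}-\frac{5k}3$$
satisfies $H(0)=0$ and $H(k)-\mathbb EH(k')=z^k-1$. Also $\mathbb EH(k_t)\to0$, because $\mathbb E[z^{k_t};k_t\ge1]$ decays geometrically. Summing over $t$ gives
$$\sum_{t\ge1}\kappa_t=\frac{H(1)}{15}=\frac{16(z-1)}{9(16-z)},$$
which is (4). ∎
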